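\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\Lim}{\mathrm{Lim}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\nm}[1]{\lVert #1\rVert}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{Multiple gaps from towers under Club and CH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cruz Chapital proved that under either CH or $\clubsuit$ there is an
$\omega$-inseparable almost disjoint family which codes every $\omega_1$-like
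order. We give a short elementary proof, with one construction for both
hypotheses and no construction schemes. It rests on the fact that the
successive differences of any $\omega_1$-tower code all such orders.
Independently of this, we give direct proofs of his theorems that $\clubsuit$
implies $CA^\rho$ and that CH implies $FCA^\Delta$.
\end{abstract}
\maketitle

Let $\mathcal L_0,\dots,\mathcal L_{n-1}$ be families of subsets of $\omega$
such that sets from different families have finite intersection. They form an
\emph{$n$-gap} if $\bigcap_{i<n}c(i)$ is infinite whenever each
$c(i)\subseteq\omega$ almost contains all members of $\mathcal L_i$. This notion
is due to Avil\'es and Todor\v{c}evi\'c \cite{AT}. For $n\geq3$, they obtained
$n$-gaps made of $\omega_1$-chains from CH and showed that $MA_{\omega_1}$ rules
them out.

Cruz Chapital \cite{Cruz} proved that under CH, and also under $\clubsuit$, a
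single almost disjoint family provides $n$-gaps whose sides have any prescribed
$\omega_1$-like order types. His proof uses the construction schemes of
Todor\v{c}evi\'c \cite{Tod}. He builds a $\Delta$-capturing scheme from CH and,
by a different argument, a $\rho$-capturing scheme from $\clubsuit$. He then
defines the family from the scheme, and transfers the scheme to each order that
is to be coded.

The proof given here has two short steps. First, the coding is automatic for
the differences $W_\alpha\setminus W_{\alpha+1}$ of any decreasing tower.
Second, at limit stages we put the next set of the tower inside the union of a
guessed collection of differences, if this is possible. Then any set which
almost contains uncountably many differences lies in the filter generated by
the tower, and this yields gaps of all dimensions at once.

The second step is modelled on Ostaszewski's use of $\clubsuit$ in \cite{Ost}
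and on the construction of a P-point under CH \cite{Rud}. For earlier
inseparable families built from CH, see \cite{AS,RS}. The first step uses
coherent functions along a tower, a kind of object studied by Talayco
\cite{Tal} and Farah \cite{Far}. Kalemba and Plewik \cite{KP} pass in the other
direction, from almost disjoint families to towers, when
$\mathfrak b>\omega_1$.

In \emph{Section \ref{s:towers}} we state the main result, Theorem \ref{main},
and its ZFC companion, and we prove the coding lemma. In
\emph{Section \ref{s:proof}} we finish both proofs. Nothing after that section
is needed for them. The remaining sections recover the results of \cite{Cruz}
which our argument bypasses. \emph{Section \ref{s:schemes}} recalls the
capturing axioms, and \emph{Section \ref{s:ext}} shows how to extend a scheme.
In \emph{Sections \ref{s:club}} and \emph{\ref{s:ch}} we derive $CA^\rho$ from
$\clubsuit$ and $FCA^\Delta$ from CH.

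\section{Notation}
The relations $\subseteq^*$ and $=^*$ allow finitely many exceptions. We write
$\Lim$ for the set of nonzero countable limit ordinals, $\Fin(X)$ for the set of
nonempty finite subsets of $X$, and $\sqsubseteq$ for ``is an initial segment
of''. If $D$ is a set of ordinals, then $D(0)<D(1)<\cdots$ are its elements and
$D\setminus\eta=\{\xi\in D:\xi\geq\eta\}$. We write $D<E$ if every element of
$D$ is below every element of $E$. The principle $\clubsuit$ provides cofinal
sets $C_\delta\subseteq\delta$, for $\delta\in\Lim$, such that
$\{\delta:C_\delta\subseteq I\}$ is stationary for every uncountable
$I\subseteq\omega_1$.

\section{Towers and almost disjoint representations}\label{s:towers}
An \emph{AD family} consists of infinite subsets of $\omega$ with pairwise finite
intersections. An uncountable AD family is \emph{$n$-inseparable} if any $n$
pairwise disjoint uncountable subfamilies form an $n$-gap. It is
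\emph{inseparable} if this holds for $n=2$, and \emph{$\omega$-inseparable} if
it holds for all $n\geq2$.

A partial order $X$ is \emph{$\omega_1$-like} if it is well-founded, has size
$\omega_1$, and each set ${\downarrow}x=\{y:y\leq x\}$ is countable. Let
$pred(x)$ be the set of immediate predecessors of $x$. We call $x$
\emph{successor-like} if $pred(x)$ is finite and every $y<x$ satisfies $y\leq z$
for some $z\in pred(x)$.

\begin{definition}[\cite{Cruz}]\label{code}
An AD family \emph{codes} $X$ if it has a one-to-one enumeration
$\langle A_x\rangle_{x\in X}$ for which there are sets $T_x\subseteq\omega$
satisfying:
\begin{enumerate}[label=(\alph*)]
\item $A_x\subseteq T_x$;
\item $A_y\subseteq^*T_y\setminus T_x$ whenever $y\not\leq x$;
\item $T_x\cap T_y=^*T_{\inf(x,y)}$ whenever the infimum exists;
\item $T_x\setminus\bigcup_{z\in pred(x)}T_z=^*A_x$ whenever $x$ is
successor-like;
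\item $T_x\cap T_y=^*\emptyset$ whenever $x$ and $y$ have no common lower bound.
\end{enumerate}
\end{definition}

The following are Theorems 2.4 and 2.3 of \cite{Cruz}.

\begin{theorem}[Under CH or $\clubsuit$]\label{main}
Some $\omega$-inseparable AD family codes every $\omega_1$-like order.
\end{theorem}

\begin{theorem}\label{zfc}
Some inseparable AD family codes every $\omega_1$-like order.
\end{theorem}

By a \emph{tower} we mean a $\subseteq^*$-decreasing sequence
$\langle W_\alpha\rangle_{\alpha<\omega_1}$ of subsets of $\omega$, with
$W_0=\omega$, whose \emph{differences}
\[A_\alpha=W_\alpha\setminus W_{\alpha+1}\]
are all infinite. No maximality is required. Note that
$A_\beta\subseteq^*W_\alpha$ for $\alpha\leq\beta$. In particular, the
differences form an AD family.

\begin{lemma}\label{coding}
The differences of any tower code every $\omega_1$-like order.
\end{lemma}
\begin{proof}
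We recursively define functions $f_\beta:\omega\to\beta+1$ such that
\[f_\beta^{-1}[\{\beta\}]=W_\beta\qquad\text{and}\qquad
\min(f_\beta,\alpha)=^*f_\alpha\ \text{ for all }\alpha<\beta,\]
where the minimum is pointwise. Put $f_\beta=\beta$ on $W_\beta$. This agrees
with the second requirement, as $W_\beta\subseteq^*W_\alpha$, so it remains to
define $f_\beta$ off $W_\beta$. If $\beta=\alpha+1$, copy $f_\alpha$ there. If
$\beta$ is a limit, fix $\beta_0<\beta_1<\cdots$ cofinal in $\beta$, and choose
$0=k_0<k_1<\cdots$ such that
\[\min(f_{\beta_n}(j),\beta_m)=f_{\beta_m}(j)\quad
\text{whenever }m\leq n\text{ and }j\geq k_n.\]
Copy $f_{\beta_n}$ on $[k_n,k_{n+1})\setminus W_\beta$. The second requirement
then holds for each $\alpha=\beta_m$, and hence for all $\alpha<\beta$.

For countable $S\subseteq\omega_1$, let $H(S)=f_\beta^{-1}[S]$, where $\beta$ is
any countable ordinal with $S\subseteq\beta$. Modulo finite sets, this does not
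depend on $\beta$. Being a preimage, $H$ therefore preserves finite unions,
intersections and differences modulo finite sets. Taking $\beta=\alpha+1$ shows
that $H(\{\alpha\})=^*A_\alpha$.

Given an $\omega_1$-like order $X$, identify its underlying set with $\omega_1$
in any way, and put $T_x=H({\downarrow}x)\cup A_x=^*H({\downarrow}x)$. Clause
(a) is clear. Clauses (b)--(e) are true with $\{x\}$ in place of $A_x$ and
${\downarrow}x$ in place of $T_x$, with no exceptional points. Applying $H$
gives them as stated.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{zfc}}\label{s:proof}
By Lemma \ref{coding}, we only need towers whose differences are
$\omega$-inseparable and inseparable, respectively.

\begin{proof}[Proof of Theorem \ref{main}]
Fix sets $C_\delta\subseteq\delta$, for $\delta\in\Lim$, which either witness
$\clubsuit$ or, under CH, list all countable subsets of $\omega_1$. Let
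$W_0=\omega$, and obtain $A_\alpha$ and $W_{\alpha+1}$ by splitting $W_\alpha$
into two infinite sets. At $\delta\in\Lim$, let $W_\delta$ be an infinite
pseudo-intersection of $\langle W_\alpha\rangle_{\alpha<\delta}$. If the set
\[U_\delta=\bigcup_{\xi\in C_\delta}A_\xi\]
has infinite intersection with $W_\alpha$ for every $\alpha<\delta$, choose
$W_\delta$ inside $U_\delta$.

\medskip\noindent\underline{Claim}: If $I\subseteq\omega_1$ is uncountable, then
$U=\bigcup_{\xi\in I}A_\xi$ includes some $W_\delta$.

\smallskip
It suffices to find $\delta$ such that $U_\delta\subseteq U$ and, for each
$\alpha<\delta$, the set $U_\delta$ includes some $A_\xi$ with $\xi\geq\alpha$.
Indeed, such an $A_\xi$ is almost contained in $W_\alpha$, so we chose
$W_\delta\subseteq U_\delta$. Under $\clubsuit$, any $\delta$ with
$C_\delta\subseteq I$ works, because $C_\delta$ is cofinal in $\delta$. Under
CH, note that the countable set $U$ is the union of countably many of the
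$A_\xi$. So $U=U_\delta$ for some $\delta$, and this $\delta$ works because $I$
is unbounded. The claim is proved.

\medskip
Suppose that $c$ almost contains uncountably many $A_\xi$. For some
$k\in\omega$, uncountably many of them are subsets of $c\cup k$, so $c$ almost
contains a member of the tower by the claim. If $c(0),\dots,c(n-1)$ are such
sets, they all almost contain one and the same $W_\delta$. Hence
$\bigcap_{i<n}c(i)$ is infinite.
\end{proof}

In ZFC we aim instead at the property by which Luzin \cite{Luz} obtained an
inseparable family, in a form which survives splitting a set in two.

\begin{proof}[Proof of Theorem \ref{zfc}]
Write $s_\beta(W)=\sum_{\alpha<\beta}(1+|A_\alpha\cap W|)^{-1}$, where an
infinite intersection contributes $0$. We build a tower with $s_\beta(W_\beta)$
and $s_\beta(A_\beta)$ finite for all $\beta$.

Given $W_\beta$, send each of its points to $A_\beta$ or to $W_{\beta+1}$ by
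independent fair coin tosses. If $|A_\alpha\cap W_\beta|=t<\omega$, then for
either part the $\alpha$th term has expectation
$2^{-t}\sum_{i\leq t}\binom ti\frac1{i+1}\leq\frac2{t+1}$. If the intersection
is infinite, that term is almost surely $0$. So almost surely both parts are
infinite and have finite $s_\beta$. Fix such an outcome, and note that
$s_{\beta+1}(W_{\beta+1})=s_\beta(W_{\beta+1})+1$.

For $\delta\in\Lim$, take $\delta_0<\delta_1<\cdots$ cofinal in $\delta$ and let
$V_n=\bigcap_{m\leq n}W_{\delta_m}=^*W_{\delta_n}$. Then $s_\delta(V_n)$ is
finite, since the terms with $\alpha\geq\delta_n$ vanish and deleting a point
from a set at most doubles each term. Choose finite sets
$E_0\subseteq E_1\subseteq\cdots$ with union $\delta$ such that the terms of
$s_\delta(V_n)$ with $\alpha\notin E_n$ add up to less than $2^{-n}$. For a
large enough finite $w_n\subseteq V_n$, the terms of $s_\delta(w_n)$ with
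$\alpha\in E_{n+1}\setminus E_n$ also add up to less than $2^{-n}$. The set
$W_\delta=\bigcup_nw_n$ is almost contained in each $V_n$, and
$s_\delta(W_\delta)\leq|E_0|+2$. This bound also shows that $W_\delta$ is
infinite.

If two disjoint uncountable subfamilies did not form a gap, we could shrink
their index sets to uncountable $I,J$ and find $k$ with
$A_\alpha\cap A_\beta\subseteq k$ for all $\alpha\in I$ and $\beta\in J$. Any
$\beta\in J$ with $I\cap\beta$ infinite would have $s_\beta(A_\beta)=\infty$.
\end{proof}

\section{Construction schemes and the capturing axioms}\label{s:schemes}
The definitions and elementary facts in this section come from
\cite{Tod,CGT,Cruz}. A \emph{type} is a sequence
$\langle m_k,n_{k+1},r_{k+1}\rangle_{k\in\omega}$ of natural numbers with
$m_0=1$ and
\[n_l\geq2,\qquad r_l<m_{l-1},\qquad m_l=r_l+n_l(m_{l-1}-r_l)\qquad(l\geq1).\]
A partition $\cP$ of $\omega$ is \emph{compatible} with the type if
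$\{l\in P:r_l=r\}$ is infinite for all $P\in\cP$ and $r\in\omega$. The type is
\emph{good} if $\{\omega\}$ is compatible with it. From now on we fix a good
type and a compatible partition $\cP$.

A set $F$ of ordinals has \emph{level} $l$ if $|F|=m_l$. If $l\geq1$, its first
$r_l$ points form the \emph{root} $R(F)$, and the rest is divided into
\emph{blocks} $B_0(F)<\dots<B_{n_l-1}(F)$ of equal size. The sets
$F_i=R(F)\cup B_i(F)$ have level $l-1$. A \emph{(construction) scheme} over $X$
is a cofinal family $\cF=\bigcup_l\cF_l\subseteq\Fin(X)$, where the members of
$\cF_l$ have level $l$, such that:
\begin{enumerate}[label=(\roman*)]
\item $E\cap F\sqsubseteq E$ for all $E,F\in\cF_l$;
\item $F_i\in\cF$ whenever $F\in\cF_l$, $l\geq1$ and $i<n_l$.
\end{enumerate}
The union of a chain of schemes is a scheme. For $G$ of level $l$, let $\cF(G)$
be the closure of $\{G\}$ under the operations $F\mapsto F_i$.

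\begin{lemma}\label{finite}
Let $G$ have level $l$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\eta\in G$ and $k\leq l$, there is $E\in\cF(G)$ of level $k$ with
$\eta\in E$ and $E\setminus\eta\sqsubseteq G\setminus\eta$.
\item $\cF(G)$ is a scheme over $G$.
\item If $E\subseteq G$ and both belong to one scheme, then $E\in\cF(G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), pass to the first $G_i$ containing $\eta$, and repeat. For (2), we
check (i) by induction on $l$. Let $E\in\cF(G_i)$ and $F\in\cF(G_j)$ have the
same level. The case $i=j$ is the inductive hypothesis. Otherwise
$E\cap F=E\cap F'\cap R(G)\sqsubseteq E$, where $F'$ is the copy of $F$ in
$G_i$. For (3), take $E'\in\cF(G)$ of the same level as $E$ with
$\max E\in E'$. By (i), $E=E'$.
\end{proof}

Let $\cF$ be a scheme over an infinite set. By (1), every point $\alpha$ lies in
some $F\in\cF_k$, for every $k$. Put
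\[(\alpha)_k=F\cap(\alpha+1),\qquad(\alpha)_k^-=F\cap\alpha,\qquad
\nm\alpha_k=|F\cap\alpha|.\]
For $k\geq1$, let $\Xi_\alpha(k)$ be $-1$ if $\alpha\in R(F)$ and $i$ if
$\alpha\in B_i(F)$. By (i), none of this depends on $F$. Let
$\rho(\alpha,\beta)$ be the least level of a member of $\cF$ containing $\alpha$
and $\beta$. For $\alpha\neq\beta$, let $\Delta(\alpha,\beta)$ be the least $k$
with $\nm\alpha_k\neq\nm\beta_k$. We will use two observations repeatedly.
\begin{enumerate}
\item[(H)] The increasing bijection between $F,G\in\cF_l$ carries $\cF(F)$ onto
$\cF(G)$. So for $k\leq l$ it commutes with $(\cdot)_k$ and preserves
$\nm\cdot_k$ and $\Xi(k)$.
\item[(T)] Let $A$ be a nonempty finite set of points. For all large $l$ there
are $F\in\cF_l$ and $i<n_l$ with $A\subseteq F_i$. In this situation, if
$\varepsilon\in A\cap B_j(F)$, then $i=j$ and
$A\setminus\varepsilon\subseteq B_j(F)$.
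\end{enumerate}
To see (T), let $\alpha=\max A$. The sets $(\alpha)_k$ increase with $k$ by (ii)
and exhaust the points $\leq\alpha$ by cofinality. Once
$A\subseteq(\alpha)_{l-1}$, any $F_i$ containing $\alpha$ will do.

\begin{definition}
Let $\nu\in\{\rho,\Delta\}$. Let $D_0,\dots,D_{n-1}$ be a $\Delta$-system of
finite sets of equal size, with root $R$ and
$R<D_0\setminus R<\dots<D_{n-1}\setminus R$. It is \emph{$\nu$-captured at level
$l$} if:
\begin{enumerate}[label=(\Roman*)]
\item $\Xi_\xi(l)=-1$ for $\xi\in R$, and $\Xi_\xi(l)=i$ for
$\xi\in D_i\setminus R$;
\item $\nu(D_i(a),D_j(a))=l$ whenever $i<j<n$ and $|R|\leq a<|D_0|$.
\end{enumerate}
A scheme over $\omega_1$ is \emph{$(\cP,n)$-$\nu$-capturing} if, for every
uncountable $\cS\subseteq\Fin(\omega_1)$ and $P\in\cP$, there are infinitely
many $l\in P$ at which some $n$ members of $\cS$ are $\nu$-captured. With $n_l$
members in place of $n$, it is \emph{fully $\cP$-$\nu$-capturing}. We drop $\cP$
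when it is $\{\omega\}$.
\end{definition}

By the $\Delta$-system lemma, it is enough to consider families $\cS$ of sets of
equal size with a common initial segment $R$ whose \emph{tails} $D\setminus R$
are nonempty and linearly ordered by $<$. We call such families \emph{thin}.

\begin{theorem}[Under $\clubsuit$]\label{club}
There is a scheme over $\omega_1$ which is $(\cP,n)$-$\rho$-capturing for every
$n\geq2$ such that $n\leq n_l$ for all but finitely many $l$.
\end{theorem}

\begin{theorem}[Under CH]\label{ch}
There is a fully $\cP$-$\Delta$-capturing scheme over $\omega_1$.
\end{theorem}

As the type and the partition are arbitrary, these theorems give the axioms
$CA^\rho(part)$ and $FCA^\Delta(part)$ of \cite{Cruz}. The case
$\cP=\{\omega\}$ gives $CA^\rho$ and $FCA^\Delta$.

It is also shown in \cite{Cruz} that capturing alone suffices for Theorem
\ref{main}. We follow that argument for inseparability, while Lemma
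\ref{coding} takes care of the coding.

\begin{proposition}
Each scheme over $\omega_1$ yields an AD family which codes every
$\omega_1$-like order, and which is $n$-inseparable whenever the scheme is
$n$-$\rho$-capturing or $n$-$\Delta$-capturing.
\end{proposition}
\begin{proof}
Identify $\omega$ with the set of pairs $(l,\sigma)$, where $l\geq1$ and
$\sigma:n_l\to[r_l,m_{l-1})$. Let
\[W_\alpha=\{(l,\sigma):\Xi_\alpha(l)=-1\text{ or }
\sigma(\Xi_\alpha(l))\geq\nm\alpha_{l-1}\}.\]
If $\alpha<\beta$ and $l>\rho(\alpha,\beta)$, then
$\nm\alpha_{l-1}<\nm\beta_{l-1}$ and $\Xi_\alpha(l)\in\{-1,\Xi_\beta(l)\}$. Thus
$W_\beta\subseteq^*W_\alpha$, and $A_\alpha$ contains each $(l,\sigma)$ with
$l>\rho(\alpha,\alpha+1)$, $\Xi_\alpha(l)\geq0$ and
$\sigma(\Xi_\alpha(l))=\nm\alpha_{l-1}$. Since $r_l=0$ infinitely often,
$A_\alpha$ is infinite. So we have a tower, and Lemma \ref{coding} applies.

For $i<n$, suppose that $A_\alpha\subseteq^*c(i)$ for all $\alpha$ in an
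uncountable set $I_i$. Shrinking the $I_i$, we may assume that one number $k$
bounds $\rho(\alpha,\alpha+1)$ and all first coordinates in
$A_\alpha\setminus c(i)$, for $\alpha\in I_i$. Apply capturing to uncountably
many disjoint $n$-element sets $D$ with $D(i)\in I_i$ for all $i$. For
infinitely many $l>k$ we get $\alpha_i\in I_i$ with $\Xi_{\alpha_i}(l)=i$. If
$\sigma(i)=\nm{\alpha_i}_{l-1}$ for all $i<n$, then
$(l,\sigma)\in\bigcap_{i<n}c(i)$.
\end{proof}

\section{Extending a scheme}\label{s:ext}
The method of this section is Todor\v{c}evi\'c's \cite{Tod}, with the cut
operation as in \cite{CGT}. We include the proof of the version we need. Let
$\cF$ be a scheme over $\gamma\in\Lim$ with the following property:
\begin{equation}\tag{$*$}
\text{for all $\alpha$ and all $P\in\cP$, there are infinitely many $l\in P$
with $\nm\alpha_l=r_l$.}
\end{equation}
Write $[\xi]_k=\{\eta<\gamma:(\eta)_k^-=(\xi)_k^-\}$. If $\xi\in F\in\cF_l$ and
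$\nm\xi_l=r_l$, then $\xi=\min B_0(F)$. Applying (H) to $F_0$ and $F_i$, we get
\begin{equation}\label{copies}
\min B_i(F)\in[\xi]_k\quad\text{for all }i<n_l\text{ and }k<l.
\end{equation}
By $(*)$ and (T), we can choose such an $F$ with any given
$\beta\in[\xi,\gamma)$ in $B_0(F)$. Hence \emph{each $[\xi]_k$ is cofinal in
$\gamma$.}

A set of pairs $(F,\eta)$ with $\eta\in F\in\cF$ is \emph{dense} if, for all
$\xi<\gamma$ and $k\in\omega$, it contains a pair with $\eta\in[\xi]_k$ and $F$
of level above $k$. Put
\[\Cut_\eta(F)=(F\cap\eta)\cup[\gamma,\gamma+|F\setminus\eta|).\]
The increasing bijection from $F$ to $\Cut_\eta(F)$ fixes $F\cap\eta$ pointwise.
It sends $\eta+n$ to $\gamma+n$ whenever $[\eta,\eta+n]\subseteq F$.

\begin{lemma}\label{ext}
Given countably many dense sets, there is a scheme $\cF'\supseteq\cF$ over
$\gamma+\omega$, satisfying $(*)$, such that each of these sets contains pairs
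$(F,\eta)$ of arbitrarily high level with $\Cut_\eta(F)\in\cF'$.
\end{lemma}
\begin{proof}
For each $\beta<\gamma$, $n\in\omega$ and $P\in\cP$, add to the list the set of
all $(F,\eta)$ such that $F$ has level $l\in P$ and
\[\beta\in F\cap\eta,\qquad[\eta,\eta+n]\subseteq F,\qquad\nm{\eta+n}_l=r_l.\]
It is dense: take $\eta\in[\xi]_k$ above $\beta$, then use $(*)$ for $\eta+n$
together with (T).

Choose pairs $(F^t,\eta_t)$, for $t\in\omega$, with increasing levels $l_t$ and
$\eta_{t+1}\in[\eta_t]_{l_t}$, visiting each dense set infinitely often. Let
$G^t=\Cut_{\eta_t}(F^t)$. Lemma \ref{finite}(1) gives $E\in\cF(F^{t+1})$ of
level $l_t$ with $\eta_{t+1}\in E$ and
$E\setminus\eta_{t+1}\sqsubseteq F^{t+1}\setminus\eta_{t+1}$. Since
$E\cap\eta_{t+1}=F^t\cap\eta_t$, the increasing bijection $F^{t+1}\to G^{t+1}$
maps $E$ onto $G^t$. Thus $G^t\in\cF(G^{t+1})$, and $\cF'=\bigcup_t\cF(G^t)$ is
a scheme. The added dense sets ensure that its domain is $\gamma+\omega$ and
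that $(*)$ holds at each $\gamma+n$.

Finally, any $E\in\cF$ is a subset of $G^t\cap\gamma=F^t\cap\eta_t$ for some
$t$. Then $E\in\cF(F^t)$ by Lemma \ref{finite}(3), and so $E\in\cF(G^t)$. Hence
$\cF\subseteq\cF'$, and $(*)$ remains true below $\gamma$.
\end{proof}

The scheme $\bigcup_k\cF(m_k)$ over $\omega$ satisfies $(*)$, since there
$\nm\alpha_l=\alpha$ for large $l$. Starting from it, we apply Lemma \ref{ext}
at each $\gamma\in\Lim$ and take unions at limits of limit ordinals. This
produces a scheme $\cF$ over $\omega_1$ with $(*)$, whose stage over $\gamma$ we
denote by $\cF|_\gamma$. In the next two sections we specify the dense sets.

\section{$\rho$-capturing from $\clubsuit$}\label{s:club}
We keep from \cite{Cruz} the idea of iterating the $\clubsuit$-sequence. The
recursive hypothesis $IH_\rho$ of that paper and its preservation are not
needed. It is enough to place a limit ordinal in the right block, because (T)
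then does the same for finite sets above it.

\begin{proof}[Proof of Theorem \ref{club}]
Let $\langle C_\delta\rangle_{\delta\in\Lim}$ witness $\clubsuit$, and let
$\langle b_\xi\rangle_{\xi<\omega_1}$ enumerate $\Fin(\omega_1)$ without
repetitions. Define
\[Y^0_\delta=\{b_\xi:\xi\in C_\delta\},\qquad
Y^{j+1}_\delta=\bigcup\{Y^j_\varepsilon:\varepsilon\in C_\delta\cap\Lim\}.\]
Let $\cD(Y,j,\beta,P)$ consist of the pairs $(F,\eta)$ such that the level of
$F$ is in $P\setminus\{0\}$,
\[\beta\in R(F),\quad\eta\in B_j(F),\quad
\text{and each $B_i(F)$ with $i<j$ includes a member of $Y$.}\]
Membership depends only on the level of $F$ and on $F\cap\eta$. At stage
$\delta$, use those sets $\cD(Y^j_\delta,j,\beta,P)$, for $j\in\omega$,
$\beta<\delta$ and $P\in\cP$, which are dense when computed in $\cF|_\delta$.

Fix $P\in\cP$, a number $n$ as in the theorem, and an uncountable thin family
$\cS$ with root $R$ and set of tails $Z$. Let $S_j$ be the set of all
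$\delta\in\Lim$ such that:
\begin{enumerate}
\item $Y^j_\delta\subseteq Z$, and each interval $[\beta,\delta)$ with
$\beta<\delta$ includes a member of $Y^j_\delta$;
\item for each $\beta<\delta$ there are $F\in\cF$ of arbitrarily high level with
$(F,\delta)\in\cD(Y^j_\delta,j,\beta,P)$.
\end{enumerate}

\noindent\underline{Claim}: $S_j$ is uncountable for every $j<n$.

\smallskip
For $j=0$, clause (2) always holds by $(*)$. Let $I=\{\xi:b_\xi\in Z\}$. For
club many $\delta$, we have $b_\xi\subseteq\delta$ for all $\xi<\delta$, and the
countable set $\{\xi\in I:\min b_\xi<\beta\}$ is bounded below $\delta$ for all
$\beta<\delta$. Any such $\delta$ with $C_\delta\subseteq I$ satisfies (1).

Now let $j+1<n$. It suffices to show that $C_\delta\subseteq S_j$ implies
$\delta\in S_{j+1}$. Clause (1) is immediate. For (2), put $Y=Y^{j+1}_\delta$
and fix $\beta<\delta$. By the construction, we need only show that
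$\cD(Y,j+1,\beta,P)$ is dense in $\cF|_\delta$.

Given $\xi<\delta$ and $k$, choose $\varepsilon\in C_\delta$ above $\xi$ and
$\beta$. Then choose $y\in Y$ and $\zeta\in[\xi]_k$ with
$y\cup\{\zeta\}\subseteq[\varepsilon,\delta)$. Apply (2) to $\varepsilon$, and
apply (T) in $\cF|_\delta$ to $(\xi)_k\cup\{\beta,\varepsilon,\zeta\}\cup y$. We
obtain $F\in\cF|_\delta$ of a level $l>k$ with $n_l\geq n$ such that
\[(F,\varepsilon)\in\cD(Y,j,\max(\xi,\beta),P),\qquad
(\xi)_k\cup\{\beta\}\subseteq R(F),\qquad y\cup\{\zeta\}\subseteq B_j(F).\]
The increasing bijection $F_j\to F_{j+1}$ fixes $(\zeta)_k^-=(\xi)_k^-$. By (H),
it sends $\zeta$ to some $\eta\in[\xi]_k\cap B_{j+1}(F)$. Then
$(F,\eta)\in\cD(Y,j+1,\beta,P)$, which proves the claim.

\medskip
Take $\delta\in S_{n-1}$ and $D\in\cS$ with $D\cap\delta=R$. Use (2) with
$\beta=\max(R\cup\{0\})$, and (T) for $D\cup\{\delta\}$. For infinitely many
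$l\in P$ we get $F\in\cF_l$ such that $R\subseteq R(F)$,
$D\setminus R\subseteq B_{n-1}(F)$, and each earlier block includes a member of
$Z$. The corresponding $n$ members of $\cS$ satisfy (I). They also satisfy (II),
since $\alpha\in(\alpha')_l\setminus(\alpha')_{l-1}$ whenever $\alpha<\alpha'$
lie in different blocks of $F$.
\end{proof}

\section{$\Delta$-capturing from CH}\label{s:ch}
The requirement below is a variant of $IH_\Delta$ from \cite{Cruz}. We
diagonalize against functions which name a block missed by a given family. This
replaces the maximal captured sets and the elementary submodels used there.

\begin{proof}[Proof of Theorem \ref{ch}]
List as $\langle g_\delta\rangle_{\delta\in\Lim}$ all functions
$g:(\omega\setminus1)\times\omega\to\omega$ with $g(l,a)<n_l$, each appearing
uncountably often. For $\alpha\in F\in\cF_l$ with $l\geq1$, say that
$(F,\alpha)$ \emph{obeys} $\delta$ if
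\[\alpha\in B_i(F)\quad\text{and}\quad F_i\cap\delta=R(F),\qquad
\text{where }i=g_\delta(l,\nm\alpha_{l-1}).\]
We arrange that, for all $\delta\in\Lim$, $\alpha\geq\delta$ and $P\in\cP$,
there are $F$ of arbitrarily high level in $P$ such that $(F,\alpha)$ obeys
$\delta$. Suppose that this holds in $\cF|_\gamma$. For each
$\alpha=\gamma+n$, limit $\delta\leq\gamma$ and $P\in\cP$, we use one dense set
of pairs $(F,\eta)$ whose level $l$ is in $P$.

\medskip\noindent\underline{Case 1}: $\delta<\gamma$. Take the pairs such that
$\eta\geq\delta$, $[\eta,\eta+n]\subseteq F$, and $(F,\eta+n)$ obeys $\delta$.
For density, choose $\eta\in[\xi]_k$ above $\delta$, and apply the inductive
hypothesis to $\eta+n$ with $l$ so large that
$[\eta,\eta+n]\subseteq(\eta+n)_l$. If $\Cut_\eta(F)$ enters the scheme, then
$(\Cut_\eta(F),\gamma+n)$ obeys $\delta$ by (H).

\medskip\noindent\underline{Case 2}: $\delta=\gamma$. Take the pairs such that
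the blocks of $F$ have more than $n$ points and $\eta=\min B_i(F)$, where
$i=g_\gamma(l,r_l+n)$. For density, use $(*)$ and (T) to find $F$ with
$\nm\xi_l=r_l$ and $[\xi,\xi+n]\subseteq B_0(F)$, and apply \eqref{copies}. If
$G=\Cut_\eta(F)$ enters the scheme, then $B_i(G)$ begins with
$\gamma,\dots,\gamma+n$. So $\nm{\gamma+n}_{l-1}=r_l+n$, and $(G,\gamma+n)$
obeys $\gamma$.

\medskip
Now fix $P\in\cP$ and an uncountable thin family $\cS$ with root $R$. Write
$\alpha_D=\max D$. We may assume that, for some $k$, every $D\in\cS$ is a subset
of $(\alpha_D)_k$ and occupies the same positions in it. After discarding
countably many sets, we may also assume that for each $l$, every value of
$D\mapsto\nm{\alpha_D}_l$ is taken uncountably often. Let
\[\cS(l,a,i)=\{D\in\cS:\nm{\alpha_D}_{l-1}=a\text{ and }\Xi_{\alpha_D}(l)=i\}.\]
By (H), each of these families is empty or uncountable. Let $g(l,a)$ be an
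$i<n_l$ with $\cS(l,a,i)=\emptyset$ if there is one, and $0$ otherwise.

Choose $\delta$ and $D\in\cS$ with $g_\delta=g$ and $D\cap\delta=R$. For
infinitely many $l\in P$ above $k$, there is $F\in\cF_l$ such that
$(F,\alpha_D)$ obeys $\delta$. Fix such an $l$ and put $a=\nm{\alpha_D}_{l-1}$.
Then $D\in\cS(l,a,g(l,a))$. By the choice of $g$, none of the families
$\cS(l,a,i)$ with $i<n_l$ is empty. So we can pick $D_i\in\cS(l,a,i)$, for
$i<n_l$, with increasing tails.

By (H), the increasing bijection $(\alpha_D)_{l-1}\to(\alpha_{D_i})_{l-1}$ maps
$(\alpha_D)_k$ onto $(\alpha_{D_i})_k$, hence $D$ onto $D_i$, and it preserves
$\nm\cdot_h$ for $h<l$. Since $(F,\alpha_D)$ obeys $\delta$, a point $\xi\in D$
satisfies $\nm\xi_{l-1}<r_l$ exactly when $\xi\in R$. The same is therefore true
in $D_i$. As $D_i\subseteq(\alpha_{D_i})_{l-1}$ and $\Xi_{\alpha_{D_i}}(l)=i$,
this gives (I). Corresponding points of two different tails have the same
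$\nm\cdot_h$ for $h<l$. They have different $\Xi(l)$, and thus different
$\nm\cdot_l$. This gives (II).
\end{proof}

\end{document}
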